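\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Landau Curves]{On the Density of Landau Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on the scattering of two identical massive particles has led to the expectation that Landau curves typically accumulate when $s$ and $t$ both lie in the multi-particle region. We prove that the $\alpha$-positive Landau curves are in fact dense in a whole quadrant $s,t\ge s_0$. They are singularities of convergent Feynman integrals on the physical sheet, and so form a common natural boundary for these integrals.
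\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Feynman integrals for the scattering of two identical particles of mass $1$ are functions of the Mandelstam invariants $s$ and $t$. Their singularities are governed by the Landau equations \cite{L,ELOP}, whose solutions with positive Feynman parameters trace out the \emph{$\alpha$-positive Landau curves}. One would like to know how the curves of all graphs together are distributed. By a theorem of Stapp \cite{S}, a bounded part of the physical region meets only finitely many $\alpha$-positive singularities. In the elastic strips $4<s<16$ and $4<t<16$ the curves are known from two-particle unitarity, and they are again locally finite \cite{Ma,CSZ1}. Much less is known in the multi-particle region $s,t>16$.

Correia, Sever and Zhiboedov \cite{CSZ2} explored this region by computer and found a sequence of curves accumulating at $(s-16)(t-16)=192$. They predicted that such accumulation is generic, with accumulation points of accumulation points and so on \cite[section IV.E]{CSZ2}. Mizera \cite{Mi} then used unitarity to exhibit a dense set of singularities, hence a natural boundary, on the second sheet of the two-particle cut. His singularities come from ladders, whose scattering angles add modulo $2\pi$. For $s,t>4$ these angles are imaginary, and the $\alpha$-positive ladder curves escape to infinity. To our knowledge it has remained open whether $\alpha$-positive curves can be dense in any open set.

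Our aim is to prove the prediction of \cite{CSZ2} at large $s$ and $t$, in the form that \emph{every} point is an accumulation point. As in that paper, all lines have mass $1$ and all vertices have even valence. Let $\sL\subset\R^2$ be the set of points at which some such graph has a nondegenerate solution of the leading Landau equations with all $\alpha_e>0$. It is a union of analytic arcs. The main result (Theorem \ref{main}) is that for some constant $s_0$
\begin{equation}\label{intro}
[s_0,\infty)\times[s_0,\infty)\ \subset\ \overline{\sL},
\end{equation}
and that each point of $\sL$ is a singularity, on the physical sheet, of a convergent four dimensional Feynman integral. The integrals in question have propagators raised to integer powers. We do not compute $s_0$, and we do not exclude cancellations in the sum over the graphs of a given Lagrangian.

Section \ref{secnets} recalls the two descriptions of a Landau solution, as a critical point of a quotient of graph polynomials and as a net of straight segments in equilibrium. For $s,t>4$ the net lives in a real quadratic space of signature $(2,1)$. In section \ref{secsing} we check that a nondegenerate solution gives an actual singularity, whether or not the graph is planar.

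Section \ref{secnull} concerns null planes. Inside a null plane a bundle of particles may split in two at no cost in mass, and equilibrium becomes a linear condition. Section \ref{secframe} constructs a fixed net with real masses, the \emph{frame}. In section \ref{secrope} one edge of the frame is replaced by a \emph{rope}, an arbitrarily long sequence of interactions in null planes taken alternately from two families. Changing the masses at depth $n$ in the rope moves the Landau curve by an amount which decays geometrically in $n$ but is not zero.

Section \ref{secropeII} is the heart of the matter. We round all masses to multiples of a small unit, correcting at each depth the error left by the previous one. The unit, which is the mass of one particle, does not depend on the length of the rope. The masses thus serve as digits for the position of the curve. This gives density near the diagonal $s=t$, and section \ref{secladder} obtains the full quadrant by adding ladders. Section \ref{secbeyond} lists what remains open.

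In physical terms, a bounded number of particles travel together at threshold and exchange constituents over and over on a shrinking scale, and the singularity remembers the entire history. The alternation of two kinds of trivalent vertex is familiar from on-shell diagrams \cite{ABCGPT}, and the momentum balance in the rope has the form of the scattering equations \cite{CHY}. The stability of overlapping digit expansions under nonlinear perturbation is the principle behind the blenders of \cite{BD}. No results from these three works are needed.

\section{Nets and Graph Polynomials}\label{secnets}

Let $V=\R^3$ with the form $\xi^2=\xi_1^2+\xi_2^2-\xi_3^2$. We use the external momenta
\begin{equation}\label{ext}
\begin{gathered}
p_1=(a_1,a_2,a_3),\quad p_2=(a_1,-a_2,-a_3),\\
p_3=(-a_1,-a_2,a_3),\quad p_4=(-a_1,a_2,-a_3),
\end{gathered}
\end{equation}
where $a_1,a_2>\eps\ge0$ and $a_3=(a_1^2+a_2^2-\eps^2)^{1/2}$. Thus
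$$p_i^2=\eps^2,\qquad s=(p_1+p_2)^2=4a_1^2,\qquad t=(p_1+p_4)^2=4a_2^2 .$$
The case of interest is $\eps=1$. Other values will arise by scaling.

Graphs are connected, with oriented edges and with four legs attached at vertices $v_1,\dots,v_4$. Legs count towards valence. A \emph{flow} assigns $q_e\in V$ to each edge so that, at each vertex, incoming minus outgoing momentum is the sum of the $p_i$ attached there. A \emph{placement} of a flow assigns $X_v\in V$ to each vertex so that
\begin{equation}\label{place}
X_{{\rm head}(e)}-X_{{\rm tail}(e)}=\alpha_eq_e,\qquad \alpha_e\in\R .
\end{equation}
We abbreviate $X_i=X_{v_i}$.

\begin{defn}
A \emph{net} with masses $m_e>0$ is a flow with $q_e^2=m_e^2$, together with a placement having all $\alpha_e>0$. It is \emph{rigid} if every placement of its flow has the form $\lambda X+{\rm const}$, and \emph{cubic} if all vertices are trivalent. Nets related by an isometry of $V$ will be identified.
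\end{defn}

These are the leading Landau equations with positive parameters, in their usual geometric form \cite{L,CN}; see \cite{K} for a recent account.

Flows on a graph $\Gamma$ form an affine space over $H_1(\Gamma)\otimes V$. The function $\sum\alpha_eq_e^2$ on this space has quadratic part $N(\alpha)\otimes\la\ ,\ \ra$, where $N(\alpha)=\sum\alpha_e(e^\vee)^2$ is a sum of forms of rank $\le1$ on $H_1(\Gamma)$. Its determinant is the graph polynomial \cite[Proposition 2.2]{BEK}
\begin{equation}\label{psi}
\Psi=\det N(\alpha)=\sum_{T\ {\rm spanning\ tree}}\ \prod_{e\notin T}\alpha_e .
\end{equation}
For $\alpha>0$ there is therefore a unique critical flow $q(\alpha)$. It is the flow for which \eqref{place} can be solved. Put
\begin{equation}\label{phi}
\Phi(\alpha)=\sum_e\alpha_e\big(m_e^2-q_e(\alpha)^2\big).
\end{equation}
Then $\Psi\Phi$ is a polynomial, $\Phi$ is homogeneous of degree $1$, and $\partial\Phi/\partial\alpha_e=m_e^2-q_e(\alpha)^2$. So nets up to translation are the positive critical points of $\Phi$. We call a net \emph{nondegenerate} if the kernel of the Hessian of $\Phi$ is the line $\R\alpha$.

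\begin{lem}\label{hess}
For a rigid cubic net, the map
$$J:H_1(\Gamma)\otimes V\to\R^E,\qquad k\mapsto(\la q_e,k_e\ra)_e$$
is injective with image $\alpha^\perp$, and the net is nondegenerate.
\end{lem}
\begin{proof}
The kernel of the transpose $J^t$ consists of the coefficient vectors of placements, so it is $\R\alpha$. A cubic graph with four legs has $\#E=3h_1(\Gamma)+1$, which gives the first assertion. Differentiating the equation $J^t\alpha=0$ which defines $q(\alpha)$, one finds that the Hessian is $2J(N\otimes\la\ ,\ \ra)^{-1}J^t$. Its kernel is $\ker J^t$.
\end{proof}

\begin{defn}
$\sL$ is the set of $(s,t)$ with $s,t>4$ for which there is a nondegenerate net with $\eps=1$ and all $m_e=1$, on a graph without bridges all of whose valences are even and $\ge4$.
\end{defn}

Each such graph is a contraction of a four-valent one. So $\sL$ also consists of (non-leading) Landau singularities of $\phi^4$ theory.

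We call a rigid cubic net with $\eps>0$ \emph{integral} if all $m_e/\eps$ are integers, the three masses at each vertex (a leg has mass $\eps$) add up to an even multiple of $\eps$, and no edge of mass $\eps$ is a bridge.

\begin{lem}\label{bundle}
If an integral net has invariants $s,t$, then $\eps^{-2}(s,t)\in\sL$.
\end{lem}
\begin{proof}
Divide all momenta by $\eps$, so that $\eps=1$. Replace each edge $e$ by $m_e$ parallel edges of momentum $q_e/m_e$. We get a net with unit masses on a graph $G$ of the required kind. Let $\beta_{e,i}$ be the parameters of $G$. Put $\alpha_e=(\sum_i\beta_{e,i}^{-1})^{-1}$ and $r_{e,i}=\alpha_e/\beta_{e,i}$, so $\sum_ir_{e,i}=1$. In these coordinates
$$\Phi_G=\Phi_\Gamma(\alpha)+\sum_e\alpha_e\Big(\sum_ir_{e,i}^{-1}-m_e^2\Big).$$
Each bracket has a nondegenerate minimum, with value $0$, at $r_{e,i}=1/m_e$. Now apply Lemma \ref{hess}.
\end{proof}

\section{Singularities}\label{secsing}

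Let $G$ be a graph without bridges, with $\eps=1$ and unit masses. Write $\Delta$ for the open simplex $\alpha_e>0$, $\sum\alpha_e=1$. Up to a constant, the four dimensional Feynman integral with propagator powers $\nu_e$ is
\begin{equation}\label{feyn}
I_{G,\nu}(s,t)=\int_\Delta\frac{\prod\alpha_e^{\nu_e-1}}{\Psi^2\,\Phi^{\omega}}\,d\alpha,\qquad \omega=\sum\nu_e-2h_1(G).
\end{equation}
We take integers $\nu_e\ge3$. Then $\omega>0$, and $\Psi^{-2}\prod\alpha_e^{\nu_e-1}$ is bounded by \eqref{psi}.

View the $\alpha_e$ as resistances, and let $R_{ij}$ be the effective resistance between $v_i$ and $v_j$. Since $\sum p_i=0$, we have on $\Delta$
$$\Phi=1+\sum_{i<j}\la p_i,p_j\ra R_{ij}.$$
This is affine in $(s,t)$ and makes sense for complex values. Any two distinct vertices are joined by two paths with no common edge, and sending half of a unit current along each shows $R_{ij}\le\frac14$. At the symmetric point $o=(\frac43,\frac43)$ all $\la p_i,p_j\ra$, $i\ne j$, equal $-\frac13$. Hence the function $\Phi_o$ obtained there satisfies $\frac12\le\Phi_o\le1$, and $I_{G,\nu}$ converges and is holomorphic near $o$. This germ defines the physical sheet.

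Fix a real point $(s,t)\ne o$. On the line $o+\lambda((s,t)-o)$ we have
$$\Phi=\Phi_o\cdot(1-\lambda h),\qquad h=1-\Phi_{s,t}/\Phi_o ,$$
with $h$ real and bounded. So \eqref{feyn} continues the germ to all $\lambda\notin\R$ with no deformation of the chain. We say that $I_{G,\nu}$ is \emph{singular at $(s,t)$ on the physical sheet} if this function on ${\rm Im}\,\lambda>0$ has no holomorphic continuation to a neighborhood of $\lambda=1$.

\begin{prop}\label{sing}
Suppose $G$ carries a nondegenerate net at $(s,t)$. Then it does so along a smooth analytic arc through $(s,t)$, and some $I_{G,\nu}$ is singular at $(s,t)$ on the physical sheet.
\end{prop}
\begin{proof}
The net gives a Morse critical point $\alpha^*$ of $\Phi_{s,t}|_\Delta$ with value $0$. It persists when $(s,t)$ varies, and the derivative of the critical value with respect to $\lambda$ is $-\Phi_o(\alpha^*)\neq0$. The critical value therefore vanishes on a smooth arc. By Euler's identity we have nets along this arc.

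Let $\mu_\nu$ be the image under $h$ of the measure $\Psi^{-2}\Phi_o^{-\omega}\prod\alpha_e^{\nu_e-1}d\alpha$. Then
$$\lambda^\omega I_{G,\nu}=\int(\lambda^{-1}-x)^{-\omega}d\mu_\nu(x).$$
The jump of this function of $\lambda^{-1}$ across the real axis is a nonzero multiple of the $(\omega-1)$st derivative of $\mu_\nu$. If $I_{G,\nu}$ continues across $\lambda=1$ from above, it does so from below by conjugation, and $\mu_\nu$ is smooth near $1$. It suffices to find a linear combination of the $\mu_\nu$ which is not smooth there.

Take affine coordinates $\alpha_1,\dots,\alpha_r$ on $\Delta$ and put $\Theta=\Psi\cdot(\Psi\Phi_o)\cdot\prod\alpha_e$. Both $h$ and $\Phi_o$ lie in $\R[\alpha_1,\dots,\alpha_r,\Theta^{-1}]$. The function $h$ has a Morse point at $\alpha^*$ with value $1$, so its partial derivatives generate the maximal ideal of the local ring there. Clearing denominators, we get polynomials $P$ and $b_{ij}$ with
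$$P\cdot(\alpha_i-\alpha_i^*)=\sum_jb_{ij}\,\partial_jh,\qquad P(\alpha^*)\ne0,\qquad \Theta\mid P .$$
The vector field
$$\xi=P^{-1}|\alpha-\alpha^*|^{-2}\sum_{i,j}(\alpha_i-\alpha_i^*)b_{ij}\partial_j$$
satisfies $\xi h=1$. For $k\ge2$ we can use $\sum\alpha_e=1$ to write $P^k$ as a combination of monomials $\prod\alpha_e^{\nu_e-1}$ of one degree, with all $\nu_e\ge3$. Let $\mu$ be the corresponding combination of the $\mu_\nu$. For any test function $\psi$ with $\psi(1)=1$, the Fourier transform of $\psi\mu$ is
$$\int_\Delta e^{i\zeta h}f\,d\alpha,\qquad f=P^k\Psi^{-2}\Phi_o^{-\omega}\psi(h).$$
Use a cutoff to write $f=f_1+f_2$, where $f_1$ is supported close to $\alpha^*$ and $f_2$ vanishes near $\alpha^*$. By stationary phase, $f_1$ contributes $(c+o(1))e^{i\zeta}\zeta^{-r/2}$ as $\zeta\to+\infty$, with $c\neq0$. For $j\le r$, the functions $(\xi^t)^jf_2$, their products with $\xi$, and the first derivatives of all these are $O(|P|^{k-k_0})$, where the exponent $k_0$ does not depend on $k$. As $P$ vanishes on $\partial\Delta$, for $k>k_0$ we may integrate by parts $r$ times along $\xi$ with no boundary terms. So $f_2$ contributes $O(\zeta^{-r})$, and $\psi\mu$ is not smooth.
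\end{proof}

\section{Null Planes}\label{secnull}

Let $\tau,x,y$ be linear coordinates on $V$ in which the form is $\tau^2-4xy$. Put $(x_n,y_n)=(x,y)$ for $n$ even and $(x_n,y_n)=(y,x)$ for $n$ odd. Given real numbers $w_n,c_n$, define
\begin{equation}\label{plane}
\Pi_n:\ x_n-w_n\tau+w_n^2y_n+c_n=0,\qquad T_n=\tau-2w_ny_n .
\end{equation}
Then $T_n,y_n$ are coordinates on the plane $\Pi_n$, and the form restricts to $dT_n^2$. We identify a line $y_n=AT_n-B$ in $\Pi_n$ with the affine function $\ell=AT-B$. Its \emph{direction} is $\partial_T+A\partial_y$, a vector of square $1$. To give the line \emph{mass} $m$ means to give it momentum $m(\partial_T+A\partial_y)$. Here $m$ may have either sign.

\begin{lem}\label{meet}
If $n-j$ is odd and $w_nw_j\ne1$, then $\Pi_n\cap\Pi_j$ is the line
\begin{equation}\label{line}
\ell_{n,j}=\frac{w_j}{1-w_nw_j}\,T-\frac{c_j-w_j^2c_n}{(1-w_nw_j)^2}
\end{equation}
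of $\Pi_n$, and on this line
\begin{equation}\label{clock}
T_n-T_j=\frac{2(w_nc_j-w_jc_n)}{1-w_nw_j}.
\end{equation}
In particular the line has the same direction in both planes.
\end{lem}
\begin{proof}
On $\Pi_n$ we have $\tau=T_n+2w_ny_n$ and $x_n=w_nT_n+w_n^2y_n-c_n$. Substitute these into the equation $y_n-w_j\tau+w_j^2x_n+c_j=0$ of $\Pi_j$, and into $T_n-T_j=2w_jx_n-2w_ny_n$.
\end{proof}

Consider finitely many lines $\ell_e$ in $\Pi_n$ with masses $m_e$, each marked outgoing (sign $+$) or incoming (sign $-$). We call them \emph{balanced} if
\begin{equation}\label{bal}
\sum\pm m_e=0,\qquad \sum\pm m_e\ell_e=0 .
\end{equation}
If $q_e$ are the momenta and $Z_e\in\ell_e$ are any points, this says $\sum\pm q_e=0$ and $\sum\pm Z_e\wedge q_e=0$. Three balanced lines with nonzero masses are concurrent as soon as two of them are not parallel.

\begin{lem}\label{work}
Let the plane and a balanced system in it depend smoothly on a parameter, and denote the derivative by a dot. Then
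$$\sum\pm\la Z_e,\dot q_e\ra=\sum\pm\dot m_e\,T_n(Z_e).$$
\end{lem}
\begin{proof}
Write $\ell_e=A_eT-B_e$, put $u=\partial_T$ and $u'=\partial_y$, and let $O$ be the point $T_n=y_n=0$ of the plane. The scalar products of $u,u'$ are constant, so $\la u,\dot u\ra=\la u',\dot u'\ra=0$ and $\la u',\dot u\ra=-\la u,\dot u'\ra$. It follows that
$$\la Z_e-O,\dot q_e\ra=\dot m_eT_n(Z_e)+m_eB_e\la u,\dot u'\ra .$$
Now sum, using $\sum\pm\dot q_e=0$ and $\sum\pm m_eB_e=0$.
\end{proof}

\section{The Frame}\label{secframe}

In this section masses are real numbers which we are free to choose. Let $\bn=(0,a_3,a_2)/(a_3^2-a_2^2)^{1/2}$, a unit vector orthogonal to $p_1$ and $p_2$. For use in section \ref{secladder}, call a net \emph{extendable} if
\begin{equation}\label{extend}
X_1-X_2=\beta\bn-\lambda_1p_1+\lambda_2p_2,\qquad \beta,\lambda_1,\lambda_2>0 .
\end{equation}
This is an open condition.

\begin{ex}\label{box}
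Take $a_1=a_2=1$ and $\eps=0$. Place the vertices of the box graph $1234$ at
\begin{gather*}
X_1=(3,6,2\sqrt2),\quad X_2=(3,-6,-2\sqrt2),\\
X_3=(-3,-6,2\sqrt2),\quad X_4=(-3,6,-2\sqrt2),
\end{gather*}
with $\alpha=12$ on the sides $12,34$ and $\alpha=6$ on the sides $14,23$. This is a cubic net with squared masses $7/9$ and $1/9$. It is rigid because its four momenta span $V$. It is extendable because $X_1-X_2=8\sqrt2\,\bn-2p_1+2p_2$.
\end{ex}

\begin{lem}\label{light}
Let $Z,Z'$ be interior points of two skew edges $e,e'$ of a rigid cubic net, with $(Z-Z')^2>0$. Subdivide the edges at these points and add an edge $ZZ'$. The new graph carries rigid cubic nets with the same external momenta and with positions arbitrarily close to the given ones.
\end{lem}
\begin{proof}
Divide $\alpha_e$ and $\alpha_{e'}$ proportionally, give the new edge a large parameter, and take the flow $q(\alpha)$. The positions solve Kirchhoff's equations with conductances $1/\alpha$, so they tend to the given ones as the new conductance tends to $0$. In particular all $q^2$ are positive, and we use them to define the masses.

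The equations for a placement depend continuously on the lines $\R q$, so it is enough to check rigidity in the limit. There a placement restricts to a placement of the old graph, which we may assume to be zero. The two new vertices then lie in $\R q_e$ and $\R q_{e'}$, and their difference lies in $\R(Z-Z')$. These three lines are independent, so both vertices are at $0$.
\end{proof}

\begin{prop}\label{frame}
There are a rigid, extendable cubic net $\Gamma_0$ with $a_1=a_2=1$, $\eps=0$, coordinates $\tau,x,y$ as in section \ref{secnull}, and distinct edges $e_0,f_3,\dots,f_{10}$, with the following properties.
\newline\noindent
(i) The edge $e_0$ runs along the $\tau$-axis from a vertex $v_-$ with $\tau<0$ to a vertex $v_+$ with $\tau>1$.
\newline\noindent
(ii) The edge $f_n$ crosses the plane $x_n=0$ transversally at an interior point $Y_n^0$ with $\tau>1$. The sign of $y_n(Y_n^0)\ne0$ may be prescribed.
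\end{prop}
\begin{proof}
Start from Example \ref{box}, with $\tau=\xi_1$ and $x,y=(\xi_3\pm\xi_2)/2$. Let $e_0$ join the midpoint of the side $34$ to that of the side $12$. Consider the chords from $(3r,6,2\sqrt2r)$ on the side $14$ to $(3r',-6,-2\sqrt2r')$ on the side $23$. For $r,r'$ small they have positive square and are transversal to the planes $x=0$ and $y=0$. Moreover $(r,r')$ are coordinates on either plane near the origin. So we can choose eight chords $f_n$ with distinct endpoints, crossing $x_n=0$ at points with $\tau>0$ and with $y_n$ of the prescribed sign.

Add these nine edges one at a time by Lemma \ref{light}. After a small translation and a small change of coordinates, $e_0$ is again on the $\tau$-axis. Finally multiply all positions by a large constant.
\end{proof}

Define vectors in $\R^2$ by
$$\bg_n=(-1,-1)\ \ (3\le n\le5),\qquad \bg_n=(\tfrac54,8)\ \ (6\le n\le10),$$
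and $\bg_n=0$ for $n\ge11$. Put $\theta_n=2^{1-n}$ for $3\le n\le5$ and $\theta_n=\frac{32}5\,2^{1-n}$ for $6\le n\le10$, so $\theta_n\le\frac14$. In the plane $x_n=0$, let $A_n^0T-B_n^0$ be the line through $Y_n^0$ which meets the $\tau$-axis at $\theta_n$. We prescribe the signs in (ii) so that
\begin{equation}\label{wire0}
(-1)^{\lfloor(n-1)/2\rfloor}\rho_n^0\,(A_n^0,\,2^{n-1}B_n^0)=\bg_n\qquad\text{with }\rho_n^0>0 .
\end{equation}
From now on $\Gamma_0$ is fixed.

To make room for the rope, cut $e_0$ into a \emph{root}, leaving $v_-$, and a \emph{tip}, entering $v_+$. Subdivide $f_n$ by a vertex $Y_n$ into a first part $f_n'$ and a second part $f_n''$, and let a new half-edge, the $n$th \emph{wire}, enter $Y_n$. The result is the \emph{frame}. Its parameters are
\begin{itemize}
\item the external mass $\eps$ and the ratio $\chi=a_2/a_1$;
\item the masses of the edges of $\Gamma_0$, where the mass $M$ of $e_0$ is given to the root and that of $f_n$ to $f_n'$;
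\item the masses $\gamma_n$ of the wires, and numbers $\kappa_n$ which fix the remaining masses by $m(f_n'')^2=m(f_n')^2+2\gamma_n\kappa_n$.
\end{itemize}
Their \emph{base values} are $\eps=0$, $\chi=1$, the masses of $\Gamma_0$, and $\gamma_n=0$. The base value of $\kappa_n$ is the scalar product of $q_{f_n}$ with the direction of $A_n^0T-B_n^0$.

\begin{lem}\label{respond}
For parameters near their base values and $(w_j,c_j)_{2\le j\le10}$ near $0$, there are a number $\sigma$, an isometry $\Lambda$, lines $g_n=A_nT-B_n$ in $\Pi_n$, and momenta and positions on the frame, as follows.
\newline\noindent
(i) The external momenta are $\Lambda p_i$, with $(a_1,a_2)=(\sigma,\chi\sigma)$. The root has momentum $M\partial_\tau$, the $n$th wire is the line $g_n$ with mass $\gamma_n$, and the tip has the momentum of the root minus those of the wires. Momentum is conserved at all vertices, and the other edges have the given masses.
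\newline\noindent
(ii) The vertex $v_-$ has the same position, and $v_+$ the same $\tau$-coordinate, as in $\Gamma_0$. We have $v_+\in\Pi_2\cap\Pi_3$ and $Y_n\in g_n\subset\Pi_n$, and \eqref{place} holds with $\alpha_e>0$ for all edges of the frame.
\newline\noindent
These data are smooth functions, equal at the base point to $1$, the identity, $A_n^0T-B_n^0$, and the data of $\Gamma_0$. The momenta do not depend on the $c_j$. Given the momenta and the planes, (ii) determines the positions and the $B_n$ uniquely.
\end{lem}
\begin{proof}
For $Q$ near the momentum of $e_0$, choose an isometry $\Lambda_Q$ taking $Q$ to a positive multiple of $\partial_\tau$, smooth in $Q$ and equal to the identity at the base point. Our unknowns are $\sigma$, a flow on $\Gamma_0$ with external momenta $p_i$, and the slopes $A_n$. Let $Q$ be the value of the flow on $e_0$, and let $u_n=\partial_T+A_n\partial_y$ in $\Pi_n$. Send the additional momentum $\gamma_n\Lambda_Q^{-1}u_n$ from $Y_n$ to $v_+$ along a fixed path avoiding $e_0$. We impose one mass shell equation for each edge of $\Gamma_0$ (using the root for $e_0$ and $f_n'$ for $f_n$), and
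\begin{equation}\label{kappa}
\la q_{f_n'},\Lambda_Q^{-1}u_n\ra+\gamma_n/2=\kappa_n .
\end{equation}
The latter gives $f_n''$ the right mass.

At the base point the first group of equations does not involve the $A_n$. Its derivative in the loop momenta is $2J$, with image $\alpha^\perp$ by Lemma \ref{hess}. Its derivative in $\sigma$ pairs with $\alpha$ to give twice
\begin{equation}\label{virial}
\sum_i\la X_i,\partial_\sigma p_i\ra=\sum_i\la X_i,p_i\ra=\sum_e\alpha_em_e^2>0 .
\end{equation}
The derivative of \eqref{kappa} in $A_n$ is $\la q_{f_n},\partial_{y_n}\ra=-2x_n(q_{f_n})$, which is nonzero by transversality. So the implicit function theorem applies. Applying $\Lambda=\Lambda_Q$ to the solution gives (i).

Condition (ii) fixes $v_\pm$. If $\Gamma_0$ has $b$ vertices, the remaining positions are $3(b-2)+24$ unknowns. They satisfy two linear equations for each of $\#E(\Gamma_0)+7$ edges, and the eight equations $Y_n\in\Pi_n$. As $3b=2\#E(\Gamma_0)+4$, the system is square. At the base point a solution of the homogeneous system gives a placement of $\Gamma_0$ vanishing at $v_\pm$. It is zero by rigidity, and then $Y_n=0$ by transversality. So the system is invertible nearby. We define $B_n$ by $Y_n\in g_n$. The $\alpha_e$ are positive by continuity.
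\end{proof}

\section{The Rope}\label{secrope}

Let $\delta>0$ be small and $L\ge20$. \emph{In this section and the next, the constants $C$ and those implied by $O(\ )$ depend only on $\Gamma_0$. In particular they, and the smallness required of $\delta$, are independent of $L$.}

The rope has \emph{nodes} $n=3,\dots,L$. There is a \emph{link} from $n$ to $n-d$ for
$$d=1,\ 3\le n\le L+1;\qquad d=3,\ 6\le n\le L;\qquad d=5,7,\ 11\le n\le L .$$
The link from $L+1$ to $L$ is the root and the link from $3$ to $2$ is the tip. For $n\le10$ the $n$th wire leaves node $n$. The node $n$ will occupy the plane $\Pi_n$, and the link from $n$ to $j$ the line $\Pi_n\cap\Pi_j$. We set $w_j=c_j=0$ for $j=L,L+1$, so that the root is on the $\tau$-axis.

Write the masses of the wires and of the links with $d>1$ as
\begin{equation}\label{masses}
\gamma_n=M\delta^{n-1}\rho_n,\qquad m_{n,d}=M\delta^{d-1}\pi_{n,d}.
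\end{equation}
We always take $\pi_{n,5}$ independent of $n$. The masses $m_{n,1}$ are determined by $m_{L+1,1}=M$ and the first equation of \eqref{bal} at each node. Explicitly, $M-m_{n,1}$ is the total mass of the wires and of the links with $d>1$ which leave the set of nodes $\ge n$. So $m_{n,1}=M(1+O(\delta^2))$.

From now on we use $\rho_n$ as a parameter in place of $\gamma_n$. The base values of the new parameters are
\begin{equation}\label{pis}
\rho_n=\rho_n^0,\qquad \pi_{n,3}=\tfrac94,\qquad\pi_{n,5}=\tfrac32,\qquad\pi_{n,7}=\tfrac14 .
\end{equation}
We call the $\pi_{n,3}$ and $\pi_{n,7}$ \emph{controls}. The parameters are \emph{admissible} if the controls are within $\frac18$, and all others within $\delta$, of their base values.

We want the lines at every node to be balanced:
\begin{equation}\label{node}
\sum_dm_{n,d}\,\ell_{n,n-d}+\gamma_ng_n=\sum_dm_{n+d,d}\,\ell_{n,n+d},\qquad3\le n\le L .
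\end{equation}
Here and below, terms belonging to absent links or wires are omitted, and $g_n$ is the function of the planes given by Lemma \ref{respond}. Put $\delta_j=(-1)^{\lfloor j/2\rfloor}\delta^j$ and introduce unknowns $z_j=(z_j',z_j'')\in\R^2$ by
$$w_j=\delta_jz_j',\qquad c_j=2^{-j}\delta_jz_j'',\qquad 2\le j\le L-1 .$$
We set $z_L=z_{L+1}=0$, use the maximum norm on $\R^2$, and write
$$\one=(1,1),\qquad D={\rm diag}(1,4),\qquad\|z\|=\max_j8^{-j}|z_j| .$$
For $\ell=AT-B$ in $\Pi_n$ let $[\ell]=\delta_{n-1}^{-1}(A,2^{n-1}B)$. For $j=n-d$ with $d$ odd and $|d|\le7$, formula \eqref{line} becomes
\begin{gather}\label{norml}
[\ell_{n,j}]=(-\delta^{-2}D)^{(d-1)/2}(1+E_{n,j})z_j,\\
1+E_{n,j}=(1-w_nw_j)^{-2}\begin{pmatrix}1-w_nw_j&0\\-2^jw_jc_n&1\end{pmatrix}.\notag
\end{gather}
Apply $[\ ]$ to \eqref{node} and divide by $M$. The result has the form
\begin{gather}\label{fix}
z_{n-1}=(\sA z)_{n-1}-\bg_n+R_{n-1}(z),\\
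(\sA z)_{n-1}=\pi_{n,3}Dz_{n-3}-\pi_{n,5}D^2z_{n-5}+\pi_{n,7}D^3z_{n-7}.\notag
\end{gather}
The remainder $R$ collects the terms containing an $E_{n,j}$, the term $(1-m_{n,1}/M)z_{n-1}$, the incoming links, and the wire term $\bg_n-\gamma_n[g_n]/M$. The numbers \eqref{pis} are chosen so that
\begin{equation}\label{model}
\one=(\sA\one)_{n-1}-\bg_n\qquad\text{at the base values.}
\end{equation}
For $n\ge11$ this reads $\frac94-\frac32+\frac14=1=9-24+16$.

\begin{lem}\label{exist}
For admissible parameters, \eqref{fix} has a unique solution with $\|z\|\le1$. It depends smoothly on the parameters. If each parameter changes by at most $\eta$, then $\sigma$ changes by at most $C\eta$. On the ball $\|z\|\le1$ we have
\begin{equation}\label{rem}
|R_j(z)|\le C\delta\big(1+\max_{|i-j|\le8}|z_i|\big),\qquad\|\partial R/\partial z\|\le C\delta .
\end{equation}
\end{lem}
\begin{proof}
We have $|\delta_jz_j|\le(8\delta)^j\|z\|\le64\delta^2\|z\|$. So on the ball, $E_{n,j}$ and its derivative in $z$ are $O(\delta^2)$. By \eqref{masses} and \eqref{norml}, the link coming from $n+d$ carries a factor $\delta^{2d}$. By \eqref{wire0} and Lemma \ref{respond}, the wire term is $O(\delta)$, and its derivative in $z$ is $O(\delta^2)$. This proves \eqref{rem}. Further,
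$$\|\sA\|\le3\cdot4\cdot8^{-2}+2\cdot16\cdot8^{-4}+64\cdot8^{-6}<\tfrac14,\qquad 8^{1-n}|\bg_n|\le\tfrac1{64}.$$
So the right side of \eqref{fix} maps the ball into its interior and has Lipschitz constant $\le\frac12$. Each equation involves a bounded number of parameters, and changing all of them by at most $\eta$ changes this map by at most $C\eta$ in norm. The assertions follow from the contraction principle and Lemma \ref{respond}.
\end{proof}

From now on $z$ denotes this solution.

\begin{lem}\label{tail}
If $|z_j|\le2$ for all $j\le k$, then $|z_j|\le C8^{j-k}$ for all $j>k$.
\end{lem}
\begin{proof}
Let $S=\max_{j>k}8^{k-j}|z_j|$. By \eqref{fix} and \eqref{rem}, $S\le C+(\frac14+C\delta)S$.
\end{proof}

\begin{prop}\label{vary}
Suppose $|z_j-\one|\le\frac1{10}$ for $j\le n-2$. Let a dot denote the derivative with respect to a control $\pi_{n,d}$.
\newline\noindent
(i) We have $|\dot z_j|\le C8^{j-n}$ for all $j$, and $|\dot z_j|\le C\delta\,8^{j-n}$ for $j\le n-2$.
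\newline\noindent
(ii) We have $|\dot\sigma|\le C2^{-n}\delta^{2n-d}$. If $d=3$, then also $|\dot\sigma|\ge C^{-1}2^{-n}\delta^{2n-3}$.
\end{prop}
\begin{proof}
By Lemma \ref{tail}, $|z_j|\le C$ for $j\le n$. The only masses which vary are those on one cycle of links:
\begin{equation}\label{cycle}
\dot m_{n,d}=M\delta^{d-1},\qquad\dot m_{j,1}=-M\delta^{d-1}\quad(n-d<j\le n).
\end{equation}
Hence $\|\partial R/\partial\pi_{n,d}\|\le C\delta8^{-n}$, while $\dot\sA z$ is bounded and supported at the index $n-1$. Differentiating \eqref{fix} gives first $\|\dot z\|\le C8^{-n}$, and then
$$\|\dot z-(1-\sA)^{-1}\dot\sA z\|\le C\delta8^{-n}.$$
As $\sA$ raises indices, $(1-\sA)^{-1}\dot\sA z$ vanishes at all $j\le n-2$. This proves (i).

Momentum is conserved at all nodes, so the tip has the same momentum in the rope as in the frame. Choose a point $Z_e$ on the line of each link, wire and edge of the frame. At each node and each vertex of the frame form $\sum\pm\la Z_e,\dot q_e\ra$. The total is zero, since each term occurs twice with opposite signs. At a node we use Lemma \ref{work}. At a vertex $v$ of the frame the masses are constant, so $\la q_e,\dot q_e\ra=0$ and we may replace $Z_e$ by $X_v$. With $P_i=\Lambda p_i$ we obtain
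$$\sum_i\la X_i,\dot P_i\ra=\sum_{\text{links }j\to j'}\dot m_{j,j-j'}\,(T_j-T_{j'}).$$
Summing $\pm Z_e\wedge q_e$ in the same way gives $\sum X_i\wedge P_i=0$, so the variation of $\Lambda$ contributes nothing on the left. The left side is thus $K\dot\sigma$, where $K=\sum\la X_i,\Lambda\partial_\sigma p_i\ra$ is close to the positive number \eqref{virial}. By \eqref{cycle},
\begin{equation}\label{sens}
K\dot\sigma=M\delta^{d-1}\Big(\vartheta_{n,n-d}-\sum_{n-d<j\le n}\vartheta_{j,j-1}\Big),
\end{equation}
where $\vartheta_{j,j'}$ is the constant value of $T_j-T_{j'}$ on $\Pi_j\cap\Pi_{j'}$. By \eqref{clock}, each $\vartheta_{j,j'}$ here is $O(2^{-n}\delta^{j+j'})$. The smallest exponent is $2n-2d+1$, which gives the upper bound. For $d=3$ this exponent occurs only in
$$\vartheta_{n-2,n-3}=\pm2^{3-n}\delta^{2n-5}\,\frac{2z_{n-2}'z_{n-3}''-z_{n-3}'z_{n-2}''}{1-w_{n-2}w_{n-3}} .$$
The numerator is at least $2(0.9)^2-(1.1)^2>0.4$, and the other terms in \eqref{sens} are smaller by a factor $O(\delta^2)$. This gives the lower bound.
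\end{proof}

\section{The Rope II}\label{secropeII}

For $|\chi-1|\le\delta$, let $\sigma_L(\chi)$ be the value of $\sigma$ when all other parameters have their base values. Then $\sigma_L(\chi)=1+O(\delta)$. We now make the masses commensurable while hardly moving $\sigma$. At the same time we keep every $z_j$ near $\one$, which will be needed for positivity.

\begin{prop}\label{round}
For $\delta$ small there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $|\chi-1|\le\delta$ and $L\ge20$. Then there are admissible parameters with these values of $\eps,\chi$ such that
\newline\noindent
(i) all masses are multiples of $\eps$, odd for the four halves of the sides $12$ and $34$ of the box, and even for all other edges, links and wires;
\newline\noindent
(ii) the controls are within $O(\delta)$ of their base values, and $z_j=\one+O(\delta)$ for $2\le j\le L-1$;
\newline\noindent
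(iii) $|\sigma-\sigma_L(\chi)|\le2^{-L}$.
\end{prop}
\begin{proof}
Start from the parameters defining $\sigma_L=\sigma_L(\chi)$ and insert the given $\eps$. Round the masses of the frame, including $M$, $\gamma_n$ and $m(f_n'')$, and those of the links with $d>1$, to nearest multiples of $\eps$ of the required parity. Equal masses $m_{n,5}$ are rounded equally. The $m_{n,1}$ are then even multiples as well. Every parameter changes by at most $C_\delta\eps$, with $C_\delta$ independent of $L$. By Lemma \ref{exist} we may choose $\eps_0\le\delta^8$ so that all parameters are now within $\delta$ of their base values and $|\sigma-\sigma_L|\le2^{-10}\delta^{16}$. The first eight equations \eqref{fix}, with \eqref{model} and \eqref{rem}, give $|z_j-\one|\le C_0\delta$ for $j\le9$.

We proceed in stages $n=11,\dots,L$. We claim that, for $C_0$ large enough and then $\delta$ small enough, we can arrange that after stage $n$ condition (i) holds and
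\begin{equation}\label{induct}
|z_j-\one|\le2C_0\delta\quad(j\le n-1),\qquad|\sigma-\sigma_L|\le2^{-n}\delta^{2n-4}.
\end{equation}
This is so for $n=10$. Stage $n$ has two steps. The constants $C$ in them do not depend on $C_0$.
\newline\newline\noindent
Step 1. Keeping the present values of $z_{n-3},z_{n-5},z_{n-7}$, solve the two linear equations $(\sA z)_{n-1}=\one$ for $\pi_{n,3},\pi_{n,7}$. The matrix is close to $\left(\begin{smallmatrix}1&1\\4&64\end{smallmatrix}\right)$, so by \eqref{model} the solution is within $CC_0\delta$ of the base values. Round it so that the two masses are even multiples of $\eps$. This costs $O(\eps\delta^{-6})=O(\delta^2)$. Move the two controls to these values along a segment.

By Proposition \ref{vary}, each $z_j$ with $j\le n-2$ moves by at most $CC_0\delta^28^{j-n}$. In particular, by continuity, the hypothesis of that proposition holds along the whole segment. Also $\sigma$ moves by at most $CC_02^{-n}\delta^{2n-6}$. At the end, $|(\sA z)_{n-1}-\one|\le CC_0\delta^2$, and $|R_{n-1}|\le C\delta$ by Lemma \ref{tail} and \eqref{rem}. Thus
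$$|z_{n-1}-\one|\le C\delta+CC_0\delta^2\le C_0\delta,\qquad|\sigma-\sigma_L|\le CC_02^{-n}\delta^{2n-6}.$$
Step 2. Vary the earlier control $\pi_{n-3,3}$ by at most $\delta^2$. By Proposition \ref{vary}, each $z_j$ with $j\le n-1$ moves by at most $C\delta^28^{j-n}$, so the hypothesis again persists. Throughout,
$$C^{-1}2^{-n}\delta^{2n-9}\le|\dot\sigma|\le C2^{-n}\delta^{2n-9}.$$
A variation of at most $CC_0\delta^3$ therefore achieves $\sigma=\sigma_L$. Round the mass to an even multiple of $\eps$. This changes the control by $O(\eps\delta^{-2})=O(\delta^6)$, and leaves
$$|\sigma-\sigma_L|\le C2^{-n}\delta^{2n-3}\le2^{-n}\delta^{2n-4}.$$

Each $z_j$ is within $C_0\delta$ of $\one$ at the outset (if $j\le9$) or after Step 1 of stage $j+1$. Its later movements are bounded by a geometric series with sum at most $CC_0\delta^2\le C_0\delta$. This proves \eqref{induct}. Each control is moved at most twice, by $O(\delta)$, so the parameters stay admissible. Taking $n=L$ gives the proposition.
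\end{proof}

So far a node is only a balanced system of lines. It remains to resolve it into trivalent vertices.

\begin{prop}\label{resolve}
For $\delta$ small, the data of Proposition \ref{round} give an integral, extendable net with $(a_1,a_2)=(\sigma,\chi\sigma)$ and external mass $\eps$.
\end{prop}
\begin{proof}
Fix a node $n$. On $\Pi_n$ use the rescaled coordinates $T=2^{n-1}T_n$ and $y=2^{n-1}y_n/\delta_{n-1}$, in which a line $\ell$ has coefficients $[\ell]$. Write $o_d$ for the line of the link going to $n-d$, and $i_d$ for that of the link coming from $n+d$. We use $\approx$ for equality of coefficients up to factors $1+O(\delta)$. By \eqref{norml},
\begin{align*}
o_1&\approx T-1,& i_1&\approx-\delta^2(T-4^{-1}),\\
o_3&\approx-\delta^{-2}(T-4),& i_3&\approx\delta^4(T-4^{-2}),\\
o_5&\approx\delta^{-4}(T-16),& i_5&\approx-\delta^6(T-4^{-3}),\\
o_7&\approx-\delta^{-6}(T-64),& i_7&\approx\delta^8(T-4^{-4}),
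\end{align*}
except that a line coming from $L$ or $L+1$ is exactly $0$. List the lines which are present in the order
$$o_1,\ i_3,\ i_7,\ i_1,\ o_3,\ i_5,\ o_5,\ o_7,\ g_n .$$
For $n\le5$ the list ends with $i_1,g_n$, and for $6\le n\le10$ with $o_3,i_5,g_n$.

Replace the node by a path having one vertex for each line other than the first and the last. Attach these two lines to the two ends of the path. An edge of the path, oriented from left to right, cuts the list in two. Put
$$\mu=\sum\pm m,\qquad F=\sum\pm m\ell,$$
summed over the lines to the right of the cut, and give this edge the line $F/\mu$ and the signed mass $\mu$. By \eqref{bal} the sums over the left part are $-\mu$ and $-F$, and the three lines at each vertex are balanced. Using \eqref{masses} and \eqref{wire0} we find
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{position of the cut}&\mu/M\approx&F/M\approx\\ \hline
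\text{before }i_1&-1&-(T-1)\\
\text{between }i_1\text{ and }o_3&\frac94\delta^2&-(T-1)\\
\text{between }o_3\text{ and }i_5,\ n\le10&-\frac32\delta^4&\frac54T-8\\
\text{between }o_3\text{ and }i_5,\ n\ge11&\frac14\delta^6&\frac54T-8\\
\text{just before }o_5&\frac32\delta^4&\frac54T-8
\end{array}
$$
In the fourth row the masses of $i_5$ and $o_5$ cancel exactly. So each $\mu$ is a nonzero even multiple of $\eps$.

At each vertex, two of the three lines have slopes of different orders in $\delta$. Hence the three lines are concurrent, at a value of $T$ within $O(\delta)$ of the zero of the steeper of the two. For the vertices on $i_3,i_7,i_1$ we compare with the line to the left, which is $\approx T-1$. For those on $o_3$ and $i_5$ we compare with the edge following $o_3$, and for that on $o_5$ with $o_7$. The positions are, up to factors $1+O(\delta)$,
$$
\renewcommand{\arraystretch}{1.25}
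\begin{array}{c|cccccc}
\text{vertex on}&i_3&i_7&i_1&o_3&i_5&o_5\\ \hline
T&1&1&1&\frac{32}5&\frac{32}5&64\\
y&\frac{15}{16}\delta^4&\frac{255}{256}\delta^8&-\frac34\delta^2&-\frac{12}5\delta^{-2}&O(\delta^6)&48\delta^{-4}
\end{array}
$$
Thus $y$ strictly decreases along the path up to the vertex on $o_3$, and strictly increases afterwards. This remains true if some $i_d$ is $0$, because then the $i_{d'}$ with $d'>d$ are absent. The $y$-component of the momentum of an edge has the sign of the slope of $F$. By the first table it is negative before the vertex on $o_3$ and positive after it. So all edges of the path have $\alpha>0$.

Links and wires have positive mass, so for them we must check that $T$ increases from start to end. By \eqref{clock}, $2^{n-1}(T_n-T_{n-d})=O(\delta)$ on the link from $n$ to $n-d$. Apply the second table at both nodes, noting that the unit of $T$ at $n-d$ is $2^d$ times that at $n$. Up to $O(\delta)$ we get
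$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
d&1&3&5&7\\ \hline
\text{start}&1&\frac{32}5&64&64\\
\text{end}&2&8&\frac{1024}5&128
\end{array}
$$
as required. The root starts at $\tau<0$ and ends at $\tau\approx2^{1-L}$. The tip and the wires start at $T_n\le\frac14+O(\delta)$ and end at $T_n>1$. Together with the frame, we have a cubic net. It is extendable because the frame is close to $\Gamma_0$. Its masses have the required parities by Proposition \ref{round}(i), and all of them exceed $\eps$.

It remains to prove rigidity. Let $X'$ be a placement. Subtracting a constant and a multiple of $X$, we may assume $X'_{v_-}=0$ and $\tau(X'_{v_+})=0$. Consider the placement $X+rX'$ for small $r$. The path at node $n$ lies in a plane parallel to $\Pi_n$, with a constant $\tilde c_n$ close to $c_n$. Define $\tilde c_2$ by the position of $v_+$. The root is still on the $\tau$-axis, so $\tilde c_L=0$. The lines at each vertex are concurrent and conserve momentum, so the lines at each node are balanced. By the uniqueness in Lemma \ref{respond}, the frame and the wires are those attached to $(w,\tilde c)$. Hence $(w,\tilde c)$ gives a solution of \eqref{fix} in the unit ball, and $\tilde c=c$ by Lemma \ref{exist}. So the frame and all the lines are unchanged, and $X'=0$.
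\end{proof}

\section{Ladders and Density}\label{secladder}

We return to $\eps=1$ and write
$$s-4=4k^2,\qquad t=4k^2\sinh^2\varphi,\qquad\sinh\eta=1/k ,$$
with $k,\varphi,\eta>0$. The next lemma is Mandelstam's iteration of two-particle unitarity \cite{Ma,CSZ1}, with attention to positivity.

\begin{lem}\label{ladder}
If there is an integral, extendable net at $(s,\varphi)$, then there is one at $(s,\varphi+\eta)$.
\end{lem}
\begin{proof}
We have $p_1=(a_1,k\sinh\varphi,k\cosh\varphi)$ and $\bn=(0,\cosh\varphi,\sinh\varphi)$. Define $p_1',p_2',\bn'$ by replacing $\varphi$ with $\varphi+2\eta$. Then
$$q=p_1'-p_1=p_2-p_2'=2\big(0,\cosh(\varphi+\eta),\sinh(\varphi+\eta)\big)$$
has square $4$, and
\begin{equation}\label{rung}
q=2\cosh\eta\ \bn+k^{-2}(p_1-p_2)=2\cosh\eta\ \bn'-k^{-2}(p_1'-p_2').
\end{equation}
Prolong the legs $1,2$ to edges ending at $X_i'=X_i+\alpha_ip_i$. Join $X_2'$ to $X_1'$ by an edge of momentum $q$, and attach the legs $p_1',p_2'$ at these vertices. By \eqref{extend} and \eqref{rung}, the equation $X_1'-X_2'=\alpha q$ has the positive solution
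$$\alpha=\frac{\beta}{2\cosh\eta},\qquad\alpha_i=\lambda_i+\frac{\alpha}{k^2}.$$
As $p_1,p_2,q$ are independent, every placement of the old net extends uniquely, so the new net is rigid. The new vertices have masses $1,1,2$ and the new edges lie on a cycle, so it is integral. It is extendable by the second equality in \eqref{rung}. A boost of rapidity $-\eta$ in the $(\xi_2,\xi_3)$-plane takes $p_1',p_2',p_3,p_4$ to the form \eqref{ext} with parameter $\varphi+\eta$.
\end{proof}

\begin{thm}\label{main}
There is a constant $s_0$ such that the closure of $\sL$ contains the quadrant $s,t\ge s_0$, and the closure of $\sL\cap\{s=t\}$ contains the half-line $s=t\ge s_0$. Each point of $\sL$ lies on an analytic arc in $\sL$, and is a singularity on the physical sheet of a convergent Feynman integral \eqref{feyn}.
\end{thm}
\begin{proof}
Fix $\delta$ and $\eps_0$ as in section \ref{secropeII}, with $\frac12\le\sigma_L(\chi)\le2$. Suppose that $\sqrt s\ge4/\eps_0$ and that $\chi=\sqrt{t/s}$ is within $\delta$ of $1$. For each $L\ge20$, apply Propositions \ref{round} and \ref{resolve} with
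$$\eps=2\sigma_L(\chi)/\sqrt s\le\eps_0,$$
and divide all momenta by $\eps$. We obtain an integral, extendable net with external mass $1$ at the point
$$\big(\sigma/\sigma_L(\chi)\big)^2\cdot(s,t).$$
These points lie in $\sL$ by Lemma \ref{bundle}, and they tend to $(s,t)$ as $L\to\infty$. The case $\chi=1$ gives the assertion about the half-line.

For fixed $s$, the range $1\le\chi\le1+\delta$ is an interval $[\varphi_0,\varphi_1]$ of values of $\varphi$. By Lemma \ref{ladder} and the continuity of $\eta$ in $s$, the closure of $\sL$ contains all of its translates by positive integer multiples of $\eta$. As $s\to\infty$, the length $\varphi_1-\varphi_0$ has a positive limit while $\eta\to0$. So for $s\ge s_0$ these intervals cover $[\varphi_0,\infty)$, that is, all $t\ge s$. Exchanging the legs $2$ and $4$ exchanges $s$ and $t$ and gives the other half of the quadrant. The last assertion is Proposition \ref{sing}.
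\end{proof}

\begin{cor}
(i) Every open subset of the quadrant $s,t>s_0$ which is not empty meets $\alpha$-positive arcs of infinitely many distinct irreducible Landau curves.
\newline\noindent
(ii) The functions $I_{G,\nu}(s,s)$, for $G$ without bridges and with even valences, are holomorphic for ${\rm Im}\,s>0$. There is no interval in $[s_0,\infty)$ across which all of them can be continued.
\end{cor}
\begin{proof}
By the proof of Proposition \ref{sing}, the nondegenerate solutions $(s,t,\alpha)$, $\alpha\in\Delta$, of one graph form a manifold of dimension $1$. It is semialgebraic, so its image lies in finitely many irreducible algebraic curves. A finite union of such curves is nowhere dense, which gives (i). The line $s=t$ passes through $o$, so (ii) follows from section \ref{secsing} and the theorem.
\end{proof}

\begin{rmk}
The line $s=t$ describes scattering at right angles in the channel with squared energy $u=4-s-t$. In this variable the barrier in (ii) is the part $u\le4-2s_0$ of the left-hand cut, approached on the first sheet. It may be compared with the fixed angle natural boundary on the second sheet in \cite{Mi}.
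\end{rmk}

\section{Ropes and beyond}\label{secbeyond}

Our constant $s_0$ is very large, because the lightest links of the rope must still contain many particles. The theorem says nothing about the part of the multi-particle region outside this quadrant. In the square $16<s,t<36$ the computations of \cite{CSZ2} point to a single accumulation curve. It would be interesting to know at what energy density begins.

We have also treated Feynman integrals one at a time, and we allowed higher powers of the propagators in order to isolate one critical point. A natural boundary for the amplitude of a particular Lagrangian would require, in addition, that a dense set of these singularities survive the sum over graphs. What the theorem does show is that, for large $s$ and $t$, the Landau equations leave no open set on which they predict the double discontinuity to be analytic to all orders.

\end{document}
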